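\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\head}[1]{\par\medskip\noindent\textit{#1}\ }

\title{\bfseries A Short Proof of the Preprocessing Trade-Off\\
for On-Line Product Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the following theorem of Alon and Schieber.
A sequence of $n$ semigroup elements is to be preprocessed so that the
product over any interval can be formed from at most $k$ stored
elements. For each fixed $k\ge2$ the optimal preprocessing time and
space are $\Theta(n\lambda(k,n))$, where $\lambda(k,\cdot)$ is the
$k$-th function of the inverse Ackermann hierarchy. With linear
preprocessing the optimal $k$ is $\Theta(\alpha(n))$.

Both bounds are obtained by grouping queries according to their length.
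The lower bound consists of one counting inequality and a pigeonhole
argument, with induction on $k$ alone. It holds for coverings of
intervals by arbitrary subsets. The upper bound is a single construction,
which also gives their $2k$-step bound for products along paths in a
tree. No constant depends on $k$, so the results on linear preprocessing
follow by substitution.
\end{abstract}

\section{Introduction}

We revisit the trade-off between preprocessing and query time
established by Alon and Schieber~\cite{AS-87}. Fix a semigroup
$(S,\circ)$. There are two kinds of queries.

\head{Linear Product Query.}
The input is a sequence $s_1,\ldots,s_n$ in $S$. A query specifies
indices $i\le j$ and asks for $s_i\circ\cdots\circ s_j$.

\head{Tree Product Query.}
The input is a tree on $n$ vertices, each carrying an element of $S$.
A query specifies vertices $u,v$ and asks for the product of the elements
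met, in order, on the path from $u$ to $v$.

\medskip
The model is that of~\cite{AS-87}. A multiplication in $S$ takes constant
time, and elements of $S$ cannot be examined or combined in any other
way. Indices are handled on a unit-cost RAM. A query takes $k$
\emph{steps} if its answer is formed as a product of $k$ stored elements.
The input elements count as stored.

We prove the following for all $n\ge3$ and $k\ge2$. The functions
$\lambda$ and $\alpha$ are those of~\cite{AS-87} and are defined in
Section~2. All implied constants are absolute.

\head{Linear Product Query.}
After preprocessing in $O(n\lambda(k,n))$ time and space, every query can
be answered in at most $k$ steps and $O(k)$ time. Conversely, any
algorithm that answers every query in at most $k$ steps stores at least
\[
  n(\lambda(k,n)-5)/72
\]
elements. With linear preprocessing, $2\alpha(n)+2$ steps suffice, and
$2\alpha(n)-1$ steps are necessary for all large $n$.

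\head{Tree Product Query.}
After preprocessing in $O(n\lambda(k,n))$ time and space, every query can
be answered in at most $2k$ steps and $O(k)$ time. With linear
preprocessing the optimal number of steps is $\Theta(\alpha(n))$.

\medskip
The first statement contains the main theorem of~\cite{AS-87}, and the
second is its extension to trees. (We do not treat the parallel
algorithms, or the two- and three-step tree algorithms, which are
announced there without proof.)

These asymptotic bounds are known, and our contribution is the proof.
Yao~\cite{Ya-82} determined the number of steps for sequences up to a
constant factor, and Chazelle~\cite{Ch-87} extended the upper bound to
trees; Thorup~\cite{Th-97} gave a simpler construction for trees.
Hu, Tao, Yang and Zhou~\cite{HTYZ-18} made the lower bound tight for
non-constant $k$. Le, Milenkovi\'c and Solomon adapted the argument
of~\cite{AS-87} to spanners of the line, first with a loss exponential in
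$k$~\cite{LMS-22} and then without it~\cite{LMS-23}. For trees, stronger
shortcutting results with $k$ hops in place of $2k$ are given
in~\cite{BTS-94,So-13}.

The shortest earlier lower bound proof that we know is the original one.
It is an induction on both $n$ and $k$. It cuts the sequence into blocks
and classifies subsets, elements and blocks as global or not. In one case
it counts global elements, and in the other it builds a new covering
family on a smaller ground set. The resulting recurrence must then be
solved, and $k=2$ has its own two-case argument. Each passage from $k-2$
to $k$ loses a constant factor, which has to be accounted for when $k$ is
of order $\alpha(n)$. In our proof the ground set and the family never
change, and there are no blocks and no recurrence in $n$. We choose a
length and count the intervals of that length.

The case $k=2$ shows the idea. If an interval of length $L$ is the union
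of two stored sets, then one of them contains an end of the interval and
stretches over at least half of it. A set can do this for only two
intervals of length $L$. Hence at least $(n-L+1)/2$ stored sets stretch
over between $L/2$ and $L$ positions. Summing over $L=4,16,64,\ldots$
gives $\Omega(n\log n)$. For larger $k$ we repeat this count, moving
inwards from both ends of the interval.

The upper bound is also organized by length. One construction replaces
the four main algorithms of~\cite{AS-87} (sequences or trees, fixed $k$
or linear preprocessing). It needs no binarization, separators, heavy
paths or level ancestor structure.

Several ingredients are borrowed. Passing from $k$ to $k-2$ by treating
the first and last factors separately is the basis of both bounds
in~\cite{AS-87}. Selecting a sparsely populated range of scales is
familiar from lower bounds for superconcentrators and bounded depth
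circuits~\cite{DDPW-83,Pu-94,RS-03}, where the scales are vertex degrees.
Nested Ackermann ranges of degrees also appear in~\cite{Wa-26}. Choosing
the smallest residue class of depths is the standard shifting device
(see, e.g.,~\cite{Ba-94}).

Section~2 proves the two bounds for sequences, Section~3 deduces the
results for trees, and Section~4 lists two remaining questions.

\section{The Linear Product Query}

Put $F_0(j)=2j$ and $F_1(j)=j^2$. For $k\ge2$ let $F_k(0)$ be $1$ if $k$
is even and $2$ if $k$ is odd, and let
\[
  F_k(j+1)=F_{k-2}(F_k(j))\qquad(j\ge0).
\]
Thus $F_{2i}$ and $F_{2i+1}$ are the functions $A(i,\cdot)$ and
$B(i,\cdot)$ of~\cite{AS-87}. Define
\[
  \lambda(k,n)=\min\{j: F_k(j)\ge n\},\qquad
  \alpha(n)=\min\{j: F_{2j}(j)\ge n\}.
\]
For $k\ge2$ the sequence $F_k(0),F_k(1),\ldots$ is a strictly increasing
sequence of powers of two. Indeed, $F_2(j)=2^j$ and $F_3(j)=2^{2^j}$,
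and for $k\ge4$ induction shows that $F_{k-2}(b)$ is a power of two
with $F_{k-2}(b)\ge2^b>b$. In particular,
\begin{equation}\label{growth}
  F_k(j+1)\ge2F_k(j)\quad\mbox{and}\quad F_k(j)\ge2^j\qquad(k\ge2).
\end{equation}

\subsection{The upper bound}

We work in a rooted forest with an element of $S$ on each edge. A
\emph{climb} is a path directed towards a root, specified by its bottom
vertex and its length (number of edges). Its \emph{answer} consists of
its top vertex and the product of its elements from bottom to top. A
\emph{jump} is a climb whose answer is stored. Initially the jumps are
the edges. We prove the following by induction on $k$.

\begin{quote}\itshape
Let $k\ge2$ and $m\ge1$. In a forest with $n$ vertices one can add at
most $6nm$ jumps so that each climb of length at most $2F_k(m)$ is a
concatenation of at most $k$ jumps.
\end{quote}

\head{The preprocessing algorithm for $k$ steps.}
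A climb shorter than $2F_k(0)$ has at most $k$ edges and needs no new
jumps. For each $j=0,\ldots,m-1$ we perform one \emph{round}, which serves
the lengths from $2F_k(j)$ to $2F_k(j+1)$. Write $b=F_k(j)$ and $p=2b$,
so that these lengths run from $p$ to $2F_{k-2}(b)$.

\head{Stage 1.}
Among the $p$ residue classes of depth modulo $p$, choose one with the
fewest vertices and \emph{mark} its vertices. At most $n/p$ are marked.

\head{Stage 2.}
From each unmarked vertex store the climb to its nearest marked ancestor,
if it has one. From each marked vertex store all climbs of lengths
$1,\ldots,2p$ that exist. This adds at most $n+2n$ jumps.

\head{Stage 3} (only for $k\ge3$).
The jumps of length $p$ between marked vertices are the edges of a forest
$H$ on the marked vertices. If $k=3$, store all climbs of lengths
$1,\ldots,b$ in $H$. If $k\ge4$, apply the induction hypothesis to $H$,
with $k-2$ and $b$ in place of $k$ and $m$. In either case this adds at
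most $6(n/p)b=3n$ jumps.

\medskip\noindent
Each round therefore adds at most $6n$ jumps.

\head{The validity of the algorithm.}
Consider a climb served by this round. Its length is at least $p$, so it
contains a marked vertex, and we reach the first one with at most one
jump. The remaining length $\ell$ is at most $2F_{k-2}(b)$. If $k=2$ then
$\ell\le2p$, and at most one more jump is needed. Otherwise write
$\ell=qp+r$ with $0\le r<p$. Then $q\le F_{k-2}(b)/b$, which for $k=3$
reads $q\le b$. By Stage~3 we can climb $q$ edges of $H$ with at most
$k-2$ jumps. We arrive at a marked vertex, and the last $r$ edges take at
most one jump. This completes the induction.

\head{Time and retrieval.}
We stop the rounds once $p\ge n$ and make no recursive call on an empty
forest. Apart from its recursive call, a round takes at most $cn$ time
and space for an absolute constant $c$: the jumps to nearest marked
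ancestors are computed from the roots downwards, and the others by
extending a jump one edge at a time. By induction the total is at most
$2cnm$, because the recursive call costs at most $2c(n/p)b=cn$.
Within the same bound, each call fills an array giving the round for each
length below $n$. The jumps from a marked vertex are indexed by length,
and each jump supplies the starting vertex of the next. Hence the jumps
for a climb are found in $O(k)$ time. The values $\min\{F_i(j),n\}$, for
$2\le i\le k$ and $j\le\lceil\log_2n\rceil$, are tabulated once from the
recurrence in $O(k\log n)$ time. By~\eqref{growth}, no others are needed.

\medskip
For the Linear Product problem take the path $0,1,\ldots,n$, rooted at
$n$, with $s_i$ on the edge from $i-1$ to $i$. Queries are climbs of
length at most $n$, so we may take $m=\lambda(k,n)$. The preprocessing
takes $O(n\lambda(k,n)+k\log n)$ time and space.

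\head{Linear preprocessing.}
Write $\alpha=\alpha(n)$. We check the known inequality
$\lambda(2\alpha+2,n)\le4$ (cf.~\cite{NS-07}). By induction,
$F_{2i}(1)=2$ and $F_{2i}(2)=4$ for all $i$. Thus
$F_{2i+2}(3)=F_{2i}(4)>F_{2i}(3)$, so $F_{2i}(3)>i$, and
\[
  F_{2\alpha+2}(4)=F_{2\alpha}(F_{2\alpha+2}(3))
  \ge F_{2\alpha}(\alpha)\ge n.
\]
Also $\alpha=O(\log n)$ by~\eqref{growth}, so the term $k\log n$ is $O(n)$
for $k\le2\alpha+2$. Hence the algorithm for $k=2\alpha+2$ is linear.
Using it for all larger $k$ as well, we obtain the bound
$O(n\lambda(k,n))$ for every $k\ge2$.

\subsection{The lower bound}

A \emph{window} is an interval of integers in $[1,n]=\{1,\ldots,n\}$, and
its \emph{length} is its number of points. As in~\cite{AS-87}, a family
$\calP$ of nonempty subsets of $[1,n]$ is \emph{$k$-covering} if every
window is a union of at most $k$ of its members. The members need not be
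intervals, and the unions need not be disjoint. We prove that for $k\ge2$
every $k$-covering family satisfies
\begin{equation}\label{main}
  |\calP|\ge n(\lambda(k,n)-5)/72.
\end{equation}
This gives the stated bound on space, and hence on time. Indeed, an
algorithm cannot examine its elements, so it forms the same formal
products on every input. Run it with union as the operation and
$s_i=\{i\}$. If it answers all queries in at most $k$ steps, its stored
elements form a $k$-covering family. (\emph{Remark:} The same family is
$k$-covering even if the algorithm is only required to work for the
maximum of real numbers, as one sees from inputs with a single $1$ and
$0$ elsewhere.)

Fix $\calP$. The \emph{span} of a set $Q$ is $\max Q-\min Q+1$. For
integers $k\ge0$ and $t\ge1$, let $N_k(t)$ be the number of members of
$\calP$ whose span lies in the \emph{band}
\[
  I_k(t)=(\,t/2,\;F_k(t)\,].
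\]
For $k\ge2$ and $j\ge1$, the definition of $F_k$ and~\eqref{growth} give
\begin{equation}\label{bands}
  I_{k-2}(F_k(j))=(\,F_k(j)/2,\;F_k(j+1)\,]
  \subseteq(\,F_k(j-1),\;F_k(j+1)\,].
\end{equation}
So, as $j$ varies, no span lies in more than two of these bands.

A window $W$ is \emph{$(k,t)$-covered} if there are at most $k$ members of
$\calP$, all contained in $W$, which cover $W$ except possibly for its
first $t-1$ and last $t-1$ points. Let $w_k(L,t)$ be the number of
$(k,t)$-covered windows of length $L$. The case $t=1$ is ordinary
covering.

\head{The counting inequality.}
{\itshape If $k\ge2$, $b\ge2t$ and $L\le F_{k-2}(b)$, then}
\begin{equation}\label{count}
  w_k(L,t)\le w_{k-2}(L,b)+2t\,N_{k-2}(b).
\end{equation}

Let $W$ be a window of length $L$ that is $(k,t)$-covered but not
$(k-2,b)$-covered. The latter implies $L\ge2b-1$. In a $(k,t)$-cover of
$W$, let $Q$ contain the $t$-th point from the left and let $Q'$ contain
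the $t$-th point from the right. Suppose both have span at most $b/2$.
Since $t-1+b/2\le b-1$, the set $Q$ lies within the first $b-1$ points of
$W$, and $Q'$ within the last $b-1$. They are therefore distinct, and
discarding them leaves a $(k-2,b)$-cover, a contradiction. So one of
them has span in $(b/2,L]\subseteq I_{k-2}(b)$. Charge $W$ to that set.
Its minimum is among the first $t$ points of $W$, or its maximum is among
the last $t$. Since $L$ is fixed, a set is charged at most $2t$ times.
This proves~\eqref{count}.

\head{The choice of a length.}
{\itshape For every $k\ge0$ and every even $t\ge8$ there is a positive
integer $L\le F_k(t)$ with}
\begin{equation}\label{length}
  w_k(L,t)\le16\,N_k(t).
\end{equation}

We use induction on $k$. For $k=0$ take $L=2t$, for which $w_0(L,t)=0$.

For $k=1$ consider $L=4t,6t,\ldots,t^2$. The ranges $(L-2t,L]$ are
disjoint and lie in $I_1(t)$, and there are $t/2-1\ge t/4$ of them.
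Choose $L$ so that at most $4N_1(t)/t$ members have span in its range. A
$(1,t)$-covered window of length $L$ has the minimum of such a member
among its first $t$ points. Hence $w_1(L,t)\le4N_1(t)$.

For $k\ge2$ consider the $t/2$ numbers $b=F_k(j)$ with $t/2\le j<t$. Each
is even and satisfies $b\ge2^{t/2}\ge2t$. By~\eqref{bands}, their bands
$I_{k-2}(b)$ lie in $I_k(t)$ and contain each span at most twice. So one
of these numbers satisfies $N_{k-2}(b)\le4N_k(t)/t$. Take the length
$L\le F_{k-2}(b)\le F_k(t)$ that the induction hypothesis gives for $k-2$
and $b$. By~\eqref{count},
\[
  w_k(L,t)\le(16+2t)\,N_{k-2}(b)\le4t\,N_{k-2}(b)\le16\,N_k(t).
\]
This proves~\eqref{length}.

\head{The lower bound for $k$ steps.}
Suppose that $\calP$ is $k$-covering, $k\ge2$, and write
$\lambda=\lambda(k,n)$. We may assume $\lambda\ge6$. For
$3\le j\le\lambda-3$, apply~\eqref{length} to $k-2$ and $b=F_k(j)\ge8$.
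The resulting length satisfies
$L\le F_k(j+1)\le F_k(\lambda-1)/2<n/2$. Every window is $(k,1)$-covered,
so~\eqref{count} with $t=1$ gives
\[
  n/2<n-L+1=w_k(L,1)\le18\,N_{k-2}(b).
\]
Sum over the $\lambda-5$ values of $j$. By~\eqref{bands} each member of
$\calP$ is counted at most twice, so $(\lambda-5)n/2\le36|\calP|$. This
is~\eqref{main}.

\head{The lower bound for linear preprocessing.}
Let $n$ be large and write $\alpha=\alpha(n)$. Since
$F_{2\alpha-2}(\alpha-1)<n$, we have $\lambda(2\alpha-2,n)\ge\alpha$.
By~\eqref{main}, answering in $2\alpha-2$ steps requires
$n(\alpha-5)/72$ stored elements, which is more than linear.

(\emph{Remark:} It is noted in~\cite{AS-87} that $\Omega(\alpha(n))$ steps
are needed even with $n\alpha(n)$ space. This follows in the same way.
We have
$F_{2\alpha-4}(2^{\alpha-2})\le F_{2\alpha-4}(F_{2\alpha-2}(\alpha-2))
=F_{2\alpha-2}(\alpha-1)<n$, so $2\alpha-4$ steps require
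$\Omega(n2^{\alpha})$ stored elements.)

\section{The Tree Product Query}

Root the tree anywhere, add a new vertex above the root, and move the
element of each original vertex to the edge leading to its parent. Run
the algorithm of Section~2.1 twice, once for $\circ$ and once for the
opposite operation $(x,y)\mapsto y\circ x$. We also use the result of
Harel and Tarjan~\cite{HT-84} that a rooted tree can be preprocessed in
linear time and space so that lowest common ancestors are found in
constant time. This is the only result we use without proof, and it
serves only to locate the factors of an answer.

Given $u$ and $v$, let $z$ be their lowest common ancestor and let $d$
denote depth. The climb of length $d(u)-d(z)+1$ from $u$, in the first
structure, gives the product from $u$ up to and including $z$. The
possibly empty climb of length $d(v)-d(z)$ from $v$, in the second
structure, gives the rest of the product in top-to-bottom order. Each
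climb has length at most $n$ and takes at most $k$ steps. Thus
$O(n\lambda(k,n))$ preprocessing suffices for $2k$ steps.

Taking $k=2\alpha(n)+2$ gives $4\alpha(n)+4$ steps after linear
preprocessing. A path is a tree, so by Section~2.2 this is optimal up to
a constant factor.

\section{Open Problems}

The argument leaves two questions. First, for fixed $k$ it places the
least size of a $k$-covering family between $1/72-o(1)$ and $6+o(1)$
times $n\lambda(k,n)$. We have not tried to optimize either constant. Can
counting windows of a fixed length give the exact leading term? Second,
Section~3 doubles the number of steps by splitting each path at its
highest vertex. Can the $k$-hop bounds of~\cite{BTS-94,So-13} be reached
by a construction as short as that of Section~2.1?

\begin{thebibliography}{DDPW83}

\bibitem[AS87]{AS-87}
N.~Alon and B.~Schieber.
Optimal preprocessing for answering on-line product queries.
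Technical Report 71/87, Tel Aviv University, 1987. Also arXiv:2406.06321.

\bibitem[Bak94]{Ba-94}
B.~S.~Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{J. ACM}, 41:153--180, 1994.

\bibitem[BTS94]{BTS-94}
H.~L.~Bodlaender, G.~Tel and N.~Santoro.
Trade-offs in non-reversing diameter.
\emph{Nordic J. Comput.}, 1:111--134, 1994.

\bibitem[Cha87]{Ch-87}
B.~Chazelle.
Computing on a free tree via complexity-preserving mappings.
\emph{Algorithmica}, 2:337--361, 1987.

\bibitem[DDPW83]{DDPW-83}
D.~Dolev, C.~Dwork, N.~Pippenger and A.~Wigderson.
Superconcentrators, generalizers and generalized connectors with limited
depth. In \emph{Proc. 15th STOC}, pages 42--51, 1983.

\bibitem[HT84]{HT-84}
D.~Harel and R.~E.~Tarjan.
Fast algorithms for finding nearest common ancestors.
\emph{SIAM J. Comput.}, 13:338--355, 1984.

\bibitem[HTYZ18]{HTYZ-18}
X.~Hu, Y.~Tao, Y.~Yang and S.~Zhou.
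Semi-group range sum revisited: query-space lower bound tightened.
\emph{Algorithmica}, 80, 2018. doi:10.1007/s00453-017-0307-3.

\bibitem[LMS22]{LMS-22}
H.~Le, L.~Milenkovi\'c and S.~Solomon.
Sparse Euclidean spanners with tiny diameter: a tight lower bound.
In \emph{Proc. 38th SoCG}, article 54, 2022. Also arXiv:2112.09124.

\bibitem[LMS23]{LMS-23}
H.~Le, L.~Milenkovi\'c and S.~Solomon.
Sparse Euclidean spanners with optimal diameter: a general and robust
lower bound via a concave inverse-Ackermann function.
In \emph{Proc. 39th SoCG}, article 47, 2023.

\bibitem[NS07]{NS-07}
G.~Narasimhan and M.~Smid.
\emph{Geometric Spanner Networks}. Cambridge University Press, 2007.

\bibitem[Pud94]{Pu-94}
P.~Pudl\'ak.
Communication in bounded depth circuits.
\emph{Combinatorica}, 14:203--216, 1994.

\bibitem[RS03]{RS-03}
R.~Raz and A.~Shpilka.
Lower bounds for matrix product in bounded depth circuits with arbitrary
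gates. \emph{SIAM J. Comput.}, 32:488--513, 2003.

\bibitem[Sol13]{So-13}
S.~Solomon.
Sparse Euclidean spanners with tiny diameter.
\emph{ACM Trans. Algorithms}, 9(3), 2013. See also arXiv:1005.4155.

\bibitem[Tho97]{Th-97}
M.~Thorup.
Parallel shortcutting of rooted trees.
\emph{J. Algorithms}, 23:139--159, 1997.

\bibitem[Wan26]{Wa-26}
X.~Wang.
Cycles with many chords: an inverse Ackermann bound.
arXiv:2612.28629, 2026.

\bibitem[Yao82]{Ya-82}
A.~C.~Yao.
Space-time tradeoff for answering range queries.
In \emph{Proc. 14th STOC}, pages 128--136, 1982.

\end{thebibliography}
\end{document}
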